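\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}

\title[Boundary Harnack on curved slits and wedges]{The optimal higher order boundary Harnack inequality on curved parabolic slits and wedges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a higher order boundary Harnack inequality for parabolic equations outside a curved moving slit, with no symmetry assumption. If the slit lies in an $H^{1+\beta'}$ hypersurface and its edge is $H^{1+\beta}$, $0<\beta\le\beta'$, then the quotient of two solutions vanishing on the slit is $H^{\min\{\beta+1,\,\beta'+1/2\}}$ along the edge. This exponent is optimal. For an $H^{1+\beta}$ wedge of opening $\omega$, with Dirichlet or mixed Dirichlet--oblique conditions, we obtain the exponent $\beta+\min\{1,\pi/\omega\}$, apart from one endpoint case. These results extend the theorem of Banerjee, Smit Vega Garcia and Zeller on even caloric functions and flat slits, from which we also remove an extra assumption on time regularity. As an application, nondegenerate $H^{1+\alpha}$ free boundaries in quasilinear parabolic Signorini problems with nonlinear oblique conditions are $C^\infty$.
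\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}\label{S:intro}

Two solutions which vanish on the same part of a boundary have the same singularities there, and these partly cancel in the quotient. De Silva and Savin \cite{DS1} found that for harmonic functions in a $C^{k,\alpha}$ domain the cancellation is worth a full derivative. Parabolic versions were proved in \cite{BG}, \cite{Ku} and \cite{AFV}.

Thin obstacle problems lead to the same question at the edge of a slit. For flat slits it was answered in \cite{DS2} for harmonic functions, and by Banerjee, Smit Vega Garcia and Zeller \cite{BSZ} for caloric functions. To recall the latter result, write $x=(x',x_n)=(x'',x_{n-1},x_n)$, $X=(x,t)$, and let
\[
\cP=\{x_n=0,\ x_{n-1}\le g(x'',t)\},\qquad \Gamma=\{x_n=0,\ x_{n-1}=g(x'',t)\}.
\]
Let $\dd$ be the signed distance from $x'$ to the time slice of $\Gamma$, negative on $\cP$. Set $\rr=(\dd^2+x_n^2)^{1/2}$, $U_0=((\dd+\rr)/2)^{1/2}$ and $\Psi_\rho=B_\rho\times(-\rho^2,0]$. Up to normalizations, the main theorem of \cite{BSZ} reads as follows.

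\begin{theorem}[\cite{BSZ}]\label{T:BSZ}
Let $g\in H^{1+\beta}$ with $\beta>0$, $\beta\notin\N$. If $\beta<1$, assume in addition that $g$ is $C^{1+\beta}$ jointly in space and time. Let $u,U\in C(\Psi_1)$ be even in $x_n$, vanish on $\cP$, and satisfy
\begin{equation}\label{e:BSZ}
U>0,\qquad \Delta U-U_t=0,\qquad \Delta u-u_t=\frac{U_0}{\rr}f\qquad\text{in }\Psi_1\setminus\cP .
\end{equation}
Suppose that $f=R_Y(x',t,\rr)+O(|X-Y|^\beta)$ uniformly in $Y\in\Gamma$, with polynomials $R_Y$ of degree less than $\beta$. Then for each $Y\in\Gamma\cap\Psi_{1/2}$ there is a polynomial $P_Y$ of degree less than $\beta+1$ such that
\begin{equation}\label{e:BSZ2}
\Big|\frac uU-P_Y(x',t,\rr)\Big|\le C|X-Y|^{\beta+1}.
\end{equation}
\end{theorem}

It follows that the regular free boundary in the parabolic Signorini problem with zero obstacle is smooth. The method was carried over to the extension operators of the fractional Laplacian in \cite{JN} and of the fractional heat operator in \cite{HT}. Zhang \cite{Z} proved a $C^{1,\alpha}$ estimate along the edge for elliptic equations with variable coefficients and a reflection symmetry. In all these works the slit lies in a hyperplane of symmetry. For curved slits, two-sided growth estimates for harmonic functions were recently obtained in \cite{DHMT}, but we know of no higher order estimate for the quotient.

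In this paper we remove flatness and symmetry, and find the exact regularity of the quotient along the edge. Suppose that the slit lies in a moving $H^{1+\beta'}$ hypersurface and has an $H^{1+\beta}$ edge. Theorem \ref{T:slit} states that, for any uniformly parabolic operator with $H^{\beta'}$ coefficients,
\[
\frac uU\Big|_\Gamma\in H^{\min\{\beta+1,\ \beta'+\frac12\}} .
\]
Thus the full gain of Theorem \ref{T:BSZ} survives when the hypersurface has half a derivative more than the edge. This half derivative is needed, even for harmonic functions and a straight edge (Theorem \ref{T:sharp}).

The exponents $1$ and $\frac12$ come from one formula. At the edge of a wedge of opening $\omega$ the gain is $\min\{1,\pi/\omega\}$, and one face may carry an oblique derivative condition (Theorem \ref{T:wedge}; one endpoint case is excluded). Even functions on a flat slit solve the Dirichlet--Neumann problem with $\omega=\pi$, while a general slit has $\omega=2\pi$. The opening and the vanishing order of the solutions may vary along the edge. We also obtain the whole of Theorem \ref{T:BSZ} without the additional assumption for $\beta<1$ (Theorem \ref{T:flat}).

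The proofs do not use the approximating polynomials of \cite{DS2} and \cite{BSZ}. At each scale we replace both $u$ and $U$ by solutions of a smooth problem, and we sum the increments of the resulting quotients. The gain is the extra order of vanishing of $u-cU$ for the right constant $c$. Summing increments of replacements is the device of Wang's proof of the Schauder estimates \cite{W}. The planar expansions that we use go back to Kondrat'ev \cite{Ko}, and edge expansions for smooth elliptic problems are classical, see \cite{CD}.

Section \ref{S:notation} fixes the notation and states the results. They are proved in Section \ref{S:BH}. Section \ref{S:FB} contains the application to the Signorini problem.

\section{Notation and preliminaries}\label{S:notation}

We write $|X|=|x|+|t|^{1/2}$, and $t$ counts twice in degrees of polynomials and orders of derivatives. For $s\notin\N$, $H^s$ is the parabolic H\"older space of \cite{Li}. Equivalently, it consists of the functions which are approximated to order $s$ at every point by a polynomial of degree less than $s$, with uniform bounds. The symbols $\nabla$ and $D^2$ refer to the space variables.

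Let $n\ge2$ and $x=(y,z)\in\R^{n-2}\times\mathbb C$, with $z=z_1+iz_2=re^{i\theta}$. Fix $\omega_0\in(0,2\pi]$. The standard wedge $W=\{r>0,\ 0<\theta<\omega_0\}$ has faces $F_0=\{\theta=0\}$, $F_1=\{\theta=\omega_0\}$ and edge $E=\{r=0\}$. If $\omega_0=2\pi$, the faces are the two sides of a slit. Points of $E$ are written $Y=(y,t)$, and derivatives in $Y$ are called tangential. We set
\[
Q_\lambda(Y_0)=W\cap\{|y-y_0|<\lambda,\ r<\lambda,\ |t-t_0|<\lambda^2,\ t\le0\},
\]
and $E_\lambda(Y_0)$ is the corresponding part of $E$. The center is omitted when it is the origin. After a translation and dilation, the restriction $t\le 0$ becomes $t\le T$ for some $T\ge0$. No constant will depend on $T$.

Fix $\Lambda\ge1$ and $\beta>0$, $\beta\notin\N$. Let $\Theta$ be a map defined on $\{|y|<1,\ r<1,\ -1<t\le0\}$ which preserves $t$, is $\Lambda$-bi-Lipschitz in $x$, and has $\|\Theta\|_{H^{1+\beta}}\le\Lambda$. We consider classical solutions, continuous up to the boundary, of
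\begin{equation}\label{e:P}
\begin{cases}
Lu:=a^{ij}u_{ij}+b\cdot\nabla u-u_t=0&\text{in }\Theta(Q_1),\\
u=0&\text{on }\Theta(F_0\cup E),\\
Bu=0&\text{on }\Theta(F_1).
\end{cases}
\end{equation}
Here either $Bu=u$, or $Bu=\ell\cdot\nabla u$ with $\ell\cdot\nu\ge1/\Lambda$ for the inner unit spatial normal $\nu$. We assume that $(a^{ij})\ge I/\Lambda$ and that $a,b,\ell$ have $H^\beta$ norms at most $\Lambda$ on the image of $\Theta$. Two solutions $u,U$ are \emph{normalized} if
\[
|u|\le1,\qquad 0<U\le\Lambda,\qquad U\big(\Theta(0,\tfrac12e^{i\omega_0/2},-\tfrac34)\big)\ge1/\Lambda .
\]
Constants are \emph{universal} if they depend only on $n$, $\omega_0$, $\Lambda$ and the exponents in the statement at hand.

Given $Y\in E$, freeze $a$ and $\ell$ at $\Theta(Y)$ and take the tangent wedge there. Then make a linear change of $x$ which turns $a$ into the identity. Let $\omega(Y)$ be the opening of the resulting wedge. It equals $\omega_0$ if $\omega_0\in\{\pi,2\pi\}$, and otherwise it stays in a compact subset of $(0,\pi)$ or $(\pi,2\pi)$.

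\begin{definition}
We call $Y$ \emph{exceptional} if $\omega(Y)=\pi$, $B$ is oblique, and the transformed vector $\ell$ is not orthogonal to the edge. A number $\sigma$ is \emph{allowed} at $Y$ if $0<\sigma\le\min\{1,\pi/\omega(Y)\}$, with $\sigma<1$ if $Y$ is exceptional.
\end{definition}

The value $\sigma=\frac12$ is always allowed. Dirichlet and conormal conditions have no exceptional points. We now state the main results.

\begin{theorem}\label{T:slit}
Let $\omega_0=2\pi$ and $Bu=u$. Let $\beta'\ge\beta$, $\beta'\notin\N$. Assume that the slit $\Theta(F_0)$ lies in a graph $\{x_n=g_1(x',t)\}$ with $\|g_1\|_{H^{1+\beta'}}\le\Lambda$, and that $a,b$ have $H^{\beta'}$ norms at most $\Lambda$. Let $u,U$ be normalized solutions of \eqref{e:P}. Then $(u/U)\circ\Theta$ extends continuously to $E_{1/2}$, and its trace $w$ satisfies
\[
\|w\|_{H^{s}(E_{1/2})}\le C,\qquad s=\min\{\beta+1,\ \beta'+\tfrac12\},
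\]
with $C$ universal, provided that $s\notin\N$.
\end{theorem}

\begin{theorem}\label{T:wedge}
Let $\omega_0\in(0,2\pi]$, and let $u,U$ be normalized solutions of \eqref{e:P}. Then $(u/U)\circ\Theta$ extends continuously to $E_{1/2}$. If $\sigma$ is allowed at every point of $E_1$ and $\beta+\sigma\notin\N$, then the trace $w$ satisfies
\[
\|w\|_{H^{\beta+\sigma}(E_{1/2})}\le C
\]
with $C$ universal.
\end{theorem}

\begin{theorem}\label{T:flat}
Theorem \ref{T:BSZ} holds without the additional assumption for $\beta<1$. More precisely, let $\Lambda$ bound $\|g\|_{H^{1+\beta}}$, $|u|$, $U$, $|f|$, $1/U(\frac12e_n,-\frac34)$, the coefficients of $R_Y$ and the constant in the expansion of $f$. Then \eqref{e:BSZ2} holds for $|X-Y|\le c$, and $c$, $C$ and a bound for the coefficients of $P_Y$ depend only on $n,\beta,\Lambda$.
\end{theorem}

\begin{theorem}\label{T:sharp}
Let $n\ge3$, $\pi<\omega_0\le2\pi$ and $\beta,\ \beta+\pi/\omega_0\notin\N$. There exist a time independent $\Theta\in H^{1+\beta}$, equal to the identity to first order on $E$, and harmonic functions $u$ and $U>0$ in $\Theta(Q_1)$ vanishing on both faces, such that $w\notin H^s(E_{1/2})$ for every $s>\beta+\pi/\omega_0$.
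\end{theorem}

\begin{remark}
The edge in Theorem \ref{T:sharp} is straight. Hence the case $\omega_0=2\pi$ shows that $\beta'+\frac12$ cannot be raised in Theorem \ref{T:slit}. The bound $\beta+1$ cannot be raised either. Indeed, for a stationary flat slit in $\R^3$ close to a half-plane, take solutions close to $x_1U_0$ and $U_0$. By Theorem \ref{T:slit} and interpolation, $w$ has nonzero derivative along $\Gamma$. If $w$ were $H^s$ in two graph coordinates differing by a small rotation, the inverse function theorem would give $g\in H^s$. In Theorem \ref{T:wedge} one may simply take $U=\im z^{\pi/\omega_0}$, $u=y_1U$, and let $\Theta$ reparametrize the $y_1$ axis.
\end{remark}

\begin{remark}
An upper bound for $U$ is needed in all these estimates, including Theorem \ref{T:BSZ}. To see this, take $u=U_1>0$ and $U=U_1+NU_2$, where $U_2$ is a solution which is zero for $t\le-\frac18$ and positive afterwards, and let $N\to\infty$.
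\end{remark}

We next reduce to the standard wedge and state the tools. If $\beta>1$ we pull \eqref{e:P} back by $\Theta$. If $\beta<1$ we first mollify $\Theta$ at a parabolic scale comparable to $\eps d$, where $d=\operatorname{dist}(x,\D W)$ and $\eps$ is small, using a kernel that is even in $x$ and only involves past times. This does not change $\Theta$ on $\D W$, keeps it bi-Lipschitz and $H^{1+\beta}$, and makes its derivatives of order $k\ge2$ of size $O(d^{1+\beta-k})$. Fix $0<\alpha\le\beta-\lfloor\beta\rfloor$. In both cases the pulled back problem is of the following type, with a larger $\Lambda$.

\begin{definition}
A pair $\cL=(L,B)$ on $Q_1$ is \emph{admissible} if it is uniformly parabolic and oblique, $a$ and $\ell$ are bounded in $H^\alpha$, and $d^{1-\alpha}b$ is bounded in $H^\alpha$ on each interior cylinder of radius $d/2$, rescaled to unit size.
\end{definition}

We write $\cL v=f=(f_1,f_2)$ if $Lv=f_1$ in the wedge and $\ell\cdot\nabla v=f_2$ on $F_1$. When $Bu=u$, all terms involving $\ell$ or $f_2$ are omitted. We always take $f_1$ measurable and $f_2$ locally $H^\alpha$. A \emph{solution} is continuous up to the boundary and vanishes on $E$ and on the Dirichlet faces. It is locally $W^{2,1}_p$ inside for all $p<\infty$, and locally $H^{1+\alpha}$ up to the faces away from $E$. Put
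\begin{gather*}
m=(r/d)^{1-\alpha},\qquad \hat f=(r^2f_1,\,rf_2),\qquad |f|_*=\frac{r^2|f_1|}{m}+r|f_2|,\\
[f]_\lambda=\sup_{Q_\lambda}\,(\lambda/r)^\kappa|f|_*,\qquad
|\cL-\cL'|=|a-a'|+\frac{r|b-b'|}m+|\ell-\ell'| .
\end{gather*}
Here $\kappa>0$ is a small universal number, and $m\ge1$ is an integrable function of $\theta$. These quantities are invariant under parabolic dilations, and dilating $Q_\lambda$ to $Q_1$ preserves admissibility. We let $Z$ stand for any of $r\D_{x_i}$, $r^2\D_t$.

\begin{lemma}\label{L:barrier}
For every small $\kappa>0$ there is a function $\psi=r^\kappa h(\theta)$, with $h$ comparable to the angular distance to the Dirichlet faces, such that the following hold for admissible $\cL$.
\begin{enumerate}
\item[(a)] If $\cL v=f$ in $Q_1$, then $|v|\le C(\sup|v|+[f]_1)\psi$ in $Q_{3/4}$.
\item[(b)] If $[f]_1<\infty$, then $\cL v=f$ has a solution with $|v|\le C[f]_1\psi$ in $Q_1$.
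\item[(c)] If $\cL v=f$, $|v|\le M$ and $|\hat f|+|Z\hat f|\le Mr^\kappa$ in $Q_1$, then $r|\nabla v|+r^2|D^2v|/m\le CMr^\kappa$ in $Q_{1/2}$.
\item[(d)] Let $\cL'$ be admissible with $|\cL-\cL'|\le\delta$. Suppose that $\cL v=f$, $|v|\le M$ and $|\hat f'|+|Z\hat f'|\le Mr^\kappa$ in $Q_1$. Then $\cL'v'=f'$ has a solution in $Q_{1/2}$ with $|v-v'|\le C(\delta M+[f-f']_1)\psi$.
\end{enumerate}
\end{lemma}

Let $\cL_Y$ be obtained by freezing $a,\ell$ at $Y\in E$ and dropping $b$. Then $|\cL-\cL_Y|\le C|X-Y|^\alpha$. Let $A_Y$ be the orientation preserving linear map of the $z$ plane which preserves the ray $\theta=0$ and turns the $zz$ block of $a(Y)$ into the identity. It maps the cross-section of $W$ to a sector of opening $\omega(Y)$. On the side $\theta=\omega(Y)$ of this sector, $A_Y\ell_z$ has the direction $\cos\chi\,e_r-\sin\chi\,e_\theta$ for some $\chi\in(0,\pi)$. In the Dirichlet case we set $\chi=\pi$. Define
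\[
\gamma(Y)=\chi/\omega(Y),\qquad \Phi_Y(z)=\im\,(A_Yz)^{\gamma(Y)} .
\]
Then $\cL_Y\Phi_Y=0$, and $\Phi_Y$ is comparable to $r^{\gamma(Y)}h(\theta)$. We take $\kappa$ smaller than $\alpha$ and all the $\gamma(Y)$.

The first main ingredient is an expansion of lowest order.

\begin{theorem}\label{T:first}
Let $\cL$ be admissible, $\gamma=\gamma(0)$ and $s>0$. Suppose that $\cL v=f$ and $|v|\le1$ in $Q_1$, and that $[f]_\lambda\le\lambda^{\gamma+s}$ for $\lambda\le1$.
\begin{enumerate}
\item[(a)] There is a number $K=K_0(v)$ with $|K|\le C$ and $|v-K\Phi_0|\le C|X|^{\gamma+s'}$, where $s'=\frac12\min\{\alpha,s,\frac12\}$.
\item[(b)] If $K=0$ and $\sigma<s$ is allowed at $0$, then $|v|\le C|X|^{\gamma+\sigma}$.
\item[(c)] Let $\omega_0=2\pi$, $Bu=u$, $K=0$ and $s>\frac12$. Then $v=K'z_2+o(|X|)$ with $|K'|\le C$. If also $K'=0$, then $|v|\le C|X|^{\gamma+\sigma}$ whenever $\sigma\le1$ and $\sigma<s$.
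\end{enumerate}
\end{theorem}

We denote by $K_Y(v)$ the coefficient of $\Phi_Y$ at a general point $Y$. It is linear in $v$.

\begin{lemma}\label{L:hopf}
If $U$ is a normalized positive solution of \eqref{e:P}, pulled back to $W$, then $K_Y(U)\ge c>0$ on $E_{3/4}$, with $c$ universal.
\end{lemma}

The second ingredient is tangential regularity. Let $\cS^\beta$ be the class of functions $v$ such that, for each $l\ge0$, the functions $Y\mapsto Z^lv(Y,z)$ are bounded in $H^\beta$ uniformly in $z$. Let $\cS^\infty=\bigcap_\beta\cS^\beta$. These classes are algebras, closed under composition with smooth functions. We write $\cL\in\cS^\beta$ if $a,rb,\ell\in\cS^\beta$. Functions on $F_1$ are regarded as independent of $\theta$.

\begin{theorem}\label{T:tang}
Let $\beta\in(0,\infty]\setminus\N$, let $\cL\in\cS^\beta$ be admissible, and let $v$ be a bounded solution of $\cL v=f$ in $Q_1$.
\begin{enumerate}
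\item[(a)] If $\hat f\in r^\kappa\cS^\beta$, then $v\in r^\kappa\cS^\beta$ in every smaller cylinder.
\item[(b)] If $\beta=\infty$ and $\hat f\in r^p\cS^\infty$ with $p\ge\sup_{E_1}\gamma+s$, $s>0$, then $Y\mapsto K_Y(v)$ is $C^\infty$.
\end{enumerate}
The corresponding estimates are linear in $\sup|v|$ and the bounds for $\hat f$.
\end{theorem}

Theorem \ref{T:first} is deduced from the case of constant coefficients.

\begin{theorem}\label{T:straight}
Let $\cL_0v=0$ and $|v|\le1$ in $Q_1$, let $\gamma=\gamma(0)$, and let $\sigma$ be allowed at $0$. Then $|v-K\Phi_0|\le C|X|^{\gamma+\sigma}$ for some $|K|\le C$. If $\omega_0=2\pi$ and $Bu=u$, then also $|v-K\Phi_0-K'z_2|\le C|X|^{3/2}$ for some $|K'|\le C$.
\end{theorem}

\section{Boundary Harnack inequality}\label{S:BH}

We first derive Theorems \ref{T:slit}--\ref{T:flat} from the tools just stated. We then prove the tools, and end with the example of Theorem \ref{T:sharp}. The central step is a pointwise estimate.

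\begin{proposition}\label{P:main}
Let $\cL$ be admissible in $Q_1$, $\gamma=\gamma(0)$, $0<\sigma\le1$ and $\beta+\sigma\notin\N$. Let $\cL v=f$ and $\cL U=F$, with $|U|\le\Lambda$ and $K_0(U)\ge1/\Lambda$. Assume that
\begin{enumerate}
\item[(i)] $|\cL-\cL^0|\le\Lambda|X|^\beta$ for some admissible $\cL^0\in\cS^\infty$;
\item[(ii)] $|f-f^0|_*+|F-F^0|_*\le\Lambda r^{\gamma+\sigma}|X|^\beta$, where $\hat f^0,\hat F^0\in r^{\gamma+\sigma}\cS^\infty$;
\item[(iii)] $|v|\le\Lambda|X|^{\gamma+\sigma}$.
\end{enumerate}
Then there is a polynomial $P$ of degree less than $\beta+\sigma$, with coefficients bounded by $C$, such that
\[
\Big|\frac{K_Y(v)}{K_Y(U)}-P(Y)\Big|\le C|Y|^{\beta+\sigma}\qquad\text{for }|Y|\le c .
\]
The constants depend only on universal quantities and the $\cS^\infty$ bounds.
\end{proposition}

\begin{proof}
Let $\gamma^0$, $\Phi^0$, $K^0$ denote the objects attached to $\cL^0$. Let $s'$ be given by Theorem \ref{T:first}(a) for $s=\sigma/2$. We consider $\lambda\le\lambda_0$, where $\lambda_0$ is so small that $\gamma(Y)$ and $\gamma^0(Y)$ are within $s'/4$ of $\gamma$ on $E_{\lambda_0}$.

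\emph{Step 1: replacement.} Dilate $Q_\lambda$ to $Q_1$ and divide $v$ and $U$ by $\lambda^\gamma$, keeping the notation. Now
\begin{gather*}
|v|\le C\lambda^\sigma,\qquad |U|\le C,\qquad |\cL-\cL^0|\le C\lambda^\beta,\\
|f-f^0|_*+|F-F^0|_*\le C\lambda^{\beta+\sigma}r^{\gamma+\sigma},
\end{gather*}
and $\hat f^0,\hat F^0$ are of size $\lambda^\sigma$ in $r^{\gamma+\sigma}\cS^\infty$. Lemma \ref{L:barrier}(d) gives solutions of $\cL^0v^\lambda=f^0$ and $\cL^0U^\lambda=F^0$ in $Q_{1/2}$ with
\begin{equation}\label{e:repl}
|v-v^\lambda|\le C\lambda^{\beta+\sigma}\psi,\qquad |U-U^\lambda|\le C\lambda^\beta\psi .
\end{equation}
Both $U$ and $U^\lambda$ tend uniformly to $K_0(U)\Phi_0$ as $\lambda\to0$, at a controlled rate. On the ray $\theta=\omega_0/2$, Theorem \ref{T:first}(a) gives
\[
K^0_Y(U^\lambda)=U^\lambda(Y,z)/\Phi^0_Y(z)+O(r^{s'}),
\]
and similarly for $K_Y(U)$. Fixing a small $r$ and then decreasing $\lambda_0$, we get $K_Y(U)\ge c$ and $K_Y^0(U^\lambda)\ge c$ on $E_{1/4}$. Set
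\[
w^\lambda(Y)=K^0_Y(v^\lambda)/K^0_Y(U^\lambda).
\]
By Theorem \ref{T:tang}(b), $w^\lambda$ and each of its derivatives are $O(\lambda^\sigma)$ on $E_{1/4}$.

\emph{Step 2: $w^\lambda$ approximates the quotient.} Fix $Y\in E_{1/8}$. Put $\mu=w^\lambda(Y)$ and
\[
q=v^\lambda-\mu U^\lambda,\qquad e=v-\mu U-q .
\]
Then $|q|\le C\lambda^\sigma$ and $K^0_Y(q)=0$. Theorem \ref{T:first}(a) and Lemma \ref{L:barrier}(c), applied to $\cL^0$, give for small $\rho$
\begin{equation}\label{e:q}
|q|+r|\nabla q|+r^2|D^2q|/m\le C\lambda^\sigma\rho^{\gamma(Y)+s'/2}(r/\rho)^\kappa\qquad\text{in }Q_\rho(Y).
\end{equation}
By \eqref{e:repl} we have $|e|\le C\lambda^{\beta+\sigma}$. Moreover
\[
\cL e=(f-f^0)-\mu(F-F^0)+(\cL^0-\cL)q .
\]
Hence $[\cL e]_\rho\le C\lambda^{\beta+\sigma}\rho^{\gamma(Y)+s'/2}$ for cylinders centered at $Y$. Theorem \ref{T:first}(a), now applied to $\cL$, yields
\begin{equation}\label{e:e}
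|K_Y(e)|\le C\lambda^{\beta+\sigma},\qquad \sup_{Q_\rho(Y)}|e|\le C\lambda^{\beta+\sigma}\rho^{\gamma(Y)} .
\end{equation}
By \eqref{e:q}, $K_Y(e)=K_Y(v)-\mu K_Y(U)$. Therefore
\begin{equation}\label{e:close}
|K_Y(v)/K_Y(U)-w^\lambda(Y)|\le C\lambda^{\beta+\sigma}\qquad\text{on }E_{1/8}.
\end{equation}

\emph{Step 3: increments.} Write the functions constructed at scale $\lambda/2$ in the variables and normalization of scale $\lambda$. The differences $v^\lambda-v^{\lambda/2}$ and $U^\lambda-U^{\lambda/2}$ solve the homogeneous problem for $\cL^0$ in $Q_{1/4}$. By \eqref{e:repl} they are $O(\lambda^{\beta+\sigma})$ and $O(\lambda^\beta)$, respectively. We have
\begin{equation}\label{e:incr}
w^\lambda-w^{\lambda/2}=\frac{K^0(v^\lambda-v^{\lambda/2})-w^{\lambda/2}\,K^0(U^\lambda-U^{\lambda/2})}{K^0(U^\lambda)} .
\end{equation}
By Theorem \ref{T:tang}(b) and Step 1, this function and each of its derivatives are $O(\lambda^{\beta+\sigma})$ on $E_{1/8}$.

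\emph{Step 4: summation.} Return to the original variables. Let $\lambda_j=2^{-j}\lambda_0$ and $k=\lfloor\beta+\sigma\rfloor$. Let $P_0$ be the Taylor polynomial of degree $k$ at $0$ of $w^{\lambda_0}$, and let $P_j$ be that of $w^{\lambda_j}-w^{\lambda_{j-1}}$. The coefficients of degree $i$ of $P_j$ are $O(\lambda_j^{\beta+\sigma-i})$, so $P=\sum P_j$ converges. If $Y\in E_{\lambda_J/8}\setminus E_{\lambda_J/16}$, then \eqref{e:close} gives
\[
\Big|\frac{K_Y(v)}{K_Y(U)}-P(Y)\Big|\le C\sum_{j\le J}\lambda_j^{\beta+\sigma}\Big(\frac{\lambda_J}{\lambda_j}\Big)^{k+1}+C\sum_{j>J}\lambda_j^{\beta+\sigma}\Big(\frac{\lambda_J}{\lambda_j}\Big)^{k}.
\]
The right-hand side is at most $C\lambda_J^{\beta+\sigma}$, because $k<\beta+\sigma<k+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:wedge}]
We work in $W$. By Lemma \ref{L:hopf} we may define $w(Y)=K_Y(u)/K_Y(U)$. Theorem \ref{T:first}(b) gives
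\begin{equation}\label{e:gain}
|u-w(Y)U|\le C|X-Y|^{\gamma(Y)+\sigma}.
\end{equation}
Fix a point of $E_{1/2}$ and move it to the origin. Replace $\Theta$ and the original coefficients $a,b,\ell$ by their Taylor polynomials, of degrees less than $1+\beta$ and $\beta$ respectively. Let $\Theta^0$ be the resulting map and $\cL^0$ the resulting pull-back. It is smooth and admissible in a cylinder of universal size, which we dilate to $Q_1$.

The coefficients $a,\ell$ of $\cL$ and $\cL^0$ differ by $O(|X|^\beta)$. The drifts differ by $O(|X|^{\beta-1})$ if $\beta>1$. If $\beta<1$ they differ by $O(d^{\beta-1})$, and $rd^{\beta-1}/m=r^\alpha d^{\beta-\alpha}\le r^\beta$. Thus (i) holds. Proposition \ref{P:main}, applied to $v=u-w(0)U$ with zero data, proves the estimate for $w$.

It remains to see that $w$ is the trace of the quotient. Let $X=(Y,z)$ with $r$ small. Apply Lemma \ref{L:barrier}(a) in $Q_{2r}(Y)$ to $U-K_Y(U)\Phi_Y$ and to $u-w(Y)U$. By Theorem \ref{T:first}(a) and \eqref{e:gain},
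\begin{equation}\label{e:lower}
U(X)\ge cr^{\gamma(Y)}h(\theta),\qquad |u(X)/U(X)-w(Y)|\le Cr^\sigma .
\end{equation}
This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:slit}]
Here $\gamma\equiv\frac12$. Write $s=\beta+\sigma$, so that $\frac12\le\sigma\le1$. The obstruction to (iii) is the term $K'z_2$ of Theorem \ref{T:first}(c). We remove it with an approximate solution which does not contribute to the trace.

In the original variables there is a function $\xi\in H^{1+\beta'}$ with
\begin{equation}\label{e:xi}
\xi=0\ \text{ and }\ \D_n\xi=1\ \text{ on the slit},\qquad |L\xi|\le Cd^{\beta'-1}.
\end{equation}
Note that $d$ is comparable to the parabolic distance to the slit. If $\beta'<1$, take for $\xi$ the parabolic Whitney extension of the $1$-jet of $x_n-g_1$ on the slit. If $\beta'>1$, use $x_n-g_1$ as a new variable $x_n$, so that $a\in H^{\beta'}$ and $b\in H^{\beta'-1}$. Put $c_0=0$ and $c_1=1$. The equations $\D_n^jL\xi=0$ on $\{x_n=0\}$, for $0\le j<\beta'-1$, determine recursively the traces $c_{j+2}=\D_n^{j+2}\xi\in H^{\beta'-1-j}$. By the trace theorem for anisotropic H\"older spaces \cite{BIN}, some $\xi\in H^{1+\beta'}$ has these traces. Then $L\xi\in H^{\beta'-1}$ is $O(|x_n|^{\beta'-1})$, which gives \eqref{e:xi}.

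Pull $\xi$ back to $W$. Since $\xi=O(r)$, we have $K_Y(\xi)=0$ for all $Y$. Also
\[
|\cL\xi|_*\le Cr^{1+\beta'}\le Cr^{\frac12+\sigma}|X|^\beta,
\]
and $\xi=c_*z_2+o(|X|)$ at a given edge point, moved to $0$, with $|c_*|\ge c$. So there is a bounded constant $\mu$ such that $v=u-w(0)U-\mu\xi$ has $K=K'=0$ at the origin. As $\beta'+\frac12>\sigma$, Theorem \ref{T:first}(c) gives (iii). Condition (ii) holds with $f^0=F^0=0$, and (i) was checked above. Since $K_Y(v)/K_Y(U)=w(Y)-w(0)$, Proposition \ref{P:main} gives the estimate. Continuity is contained in Theorem \ref{T:wedge}.
\end{proof}

The next lemma is used for both Theorem \ref{T:flat} and Theorem \ref{T:straight}.

\begin{lemma}\label{L:plane}
Let $0<\omega\le2\pi$ and $0<\gamma\omega\le\pi$. Let $V$ be $C^2$ on $\{0<r\le1,\ 0\le\theta\le\omega\}$, with $V=0$ on $\theta=0$ and $|V|+r|\nabla V|\le r^\kappa$. Put
\[
J(r)=\big(\cos(\gamma\omega)\,V_r-r^{-1}\sin(\gamma\omega)\,V_\theta\big)\big|_{\theta=\omega}.
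\]
Suppose that $r^2|\Delta V|+r|J|+r^2|J'|\le r^s$, where $s\ge\kappa$ and $p=(s-\gamma)\omega/\pi\notin\mathbb Z$. Then
\[
V=\sum_{0\le j<p}c_j\im z^{\gamma+j\pi/\omega}+O(r^s).
\]
The $c_j$ are linear in $V$. The bounds for them and for the remainder are locally uniform in the parameters.
\end{lemma}

\begin{proof}
We have $2iz^{1-\gamma}\D_zV=r^{1-\gamma}e^{-i\gamma\theta}(iV_r+V_\theta/r)$. Hence
\[
G=2iz^{1-\gamma}\D_zV-i(\theta/\omega)\,r^{1-\gamma}J(r)
\]
is real on both sides of the sector, and $|\D_{\bar z}G|\le Cr^{s-\gamma-1}$. Pass to $\zeta=z^{\pi/\omega}$ and reflect across the real axis. Then $|\D_{\bar\zeta}G|\le C|\zeta|^{p-1}$ in the punctured disc, with $p>-1$. Also $|G|\le C|\zeta|^{(\kappa-\gamma)\omega/\pi}$. This exponent exceeds $-1$, so $\D_{\bar\zeta}G$ has no mass at the origin. The Cauchy--Pompeiu formula shows that $G$ is a real polynomial in $\zeta$ of degree less than $p$, up to $O(|\zeta|^p)$. This determines $\nabla V$ up to $O(r^{s-1})$, and we integrate along arcs from $\theta=0$.
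\end{proof}

\begin{proof}[Proof of Theorem \ref{T:flat}]
Restrict to $x_n>0$. We have $\omega_0=\pi$, $B=\D_n$, $\gamma\equiv\frac12$ and $\Theta(X)=(y,g(Y)-z_1,z_2,t)$, mollified if $\beta<1$. The value $\sigma=1$ is allowed. Move the given edge point to the origin, and define $\Theta^0$, $\cL^0$ as before. Let $\dd^0,\rr^0,U_0^0$ belong to the Taylor polynomial $g^0$ of $g$.

\emph{Step 1: the hypotheses of Proposition \ref{P:main}.} We have $|\nabla(g-g^0)|\le C|X|^\beta$. So, after a translation in $x_{n-1}$, the graphs of $g$ and $g^0$ differ by $O(r|X|^\beta)$ over a ball of radius $Cr$ about $y$. The mollification moves points by $O(r^{1+\beta})$. Therefore
\begin{equation}\label{e:dist}
|\dd\circ\Theta-\dd^0\circ\Theta^0|+|\rr\circ\Theta-\rr^0\circ\Theta^0|\le Cr|X|^\beta,\qquad |\Theta-\Theta^0|\le C|X|^{1+\beta}.
\end{equation}
As a function of $(\dd,x_n)\ne0$, $x_n\ge 0$, the factor $U_0/\rr$ is smooth and homogeneous of degree $-\frac12$. Hence (ii) holds for $v=u-w(0)U$ with
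\[
f_1^0=\big((U_0^0/\rr^0)R_0(x',t,\rr^0)\big)\circ\Theta^0,\qquad f^0_2=0 .
\]
To check (iii), let $\Xi$ be the function $\frac12R_0(0)\,\rr U_0$ for the tangent half-plane of the slit, pulled back by the linear part of $\Theta$. For a straight edge $\Delta(\rr U_0)=2U_0/\rr$. The argument for \eqref{e:dist}, with the tangent plane in place of $g^0$, then gives $[\cL(v-\Xi)]_\lambda\le C\lambda^{3/2+\alpha}$. Theorem \ref{T:first}(b) yields $|v|\le C|X|^{3/2}$.

\emph{Step 2: expansions for the smooth edge.} In this step we drop the superscript $0$. Let $V$ be a bounded even solution of $\Delta V-V_t=(U_0/\rr)R(x',t,\rr)$ vanishing on the smooth slit, with $R$ a polynomial. Use normal coordinates $(Y,z)$, $z=-\dd+ix_n$. The heat operator becomes $\Delta_z+b_0\D_{\dd}+\mathcal T$, where $\mathcal T$ is tangential and all coefficients are smooth in $(Y,\dd)$. We claim that for each $N\ge0$
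\begin{equation}\label{e:smooth}
V-U_0P\in\rr^N\cS^\infty
\end{equation}
for some polynomial $P$ in $(\dd,\rr)$ with coefficients smooth in $Y$.

For $N=0$ this is Theorem \ref{T:tang}(a). Assume it for $N$. Since $\D_\dd(U_0P)=(U_0/\rr)(\frac12P+\rr P_\dd+\dd P_\rr)$, Taylor expansion in $\dd$ gives $\Delta_zV-(U_0/\rr)R'\in\rr^{N-1}\cS^\infty$, with $R'$ of the same form as $P$. Next,
\[
\Delta_z(U_0\dd^i\rr^j)=\frac{U_0}{\rr}\Big(j(j+1+2i)\dd^i\rr^{j-1}+i\dd^{i-1}\rr^j+i(i-1)\dd^{i-2}\rr^{j+1}\Big).
\]
As in \cite{DS2}, induction on $i$ gives $P'$ with $\Delta_z(U_0P')=(U_0/\rr)R'$. Apply Lemma \ref{L:plane} with $s=N+1$ to $V-U_0P'$ and its tangential derivatives, followed by scaled Schauder estimates. Since $\im z^{j+1/2}/U_0$ is a polynomial in $(\dd,\rr)$, we obtain \eqref{e:smooth} for $N+1$.

The remainder in \eqref{e:smooth} vanishes on the slit, so it is $O(\rr^{N-1/2}U_0)$. Thus $V/U_0$ has polynomial expansions in $(x',t,\rr)$ of every order at each edge point, with bounds linear in $\sup|V|$ and $R$.

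\emph{Step 3: conclusion.} We return to the rescaled functions in the proof of Proposition \ref{P:main}. At $X=(Y,z)\in Q_c$, with $q$ and $e$ attached to $Y$,
\[
\frac vU-\frac{v^\lambda}{U^\lambda}=\frac eU+\frac q{U^\lambda}\cdot\frac{U^\lambda-U}U .
\]
As in \eqref{e:lower}, $U$ and $U^\lambda$ are at least $cr^{1/2}h$. By \eqref{e:e} and Lemma \ref{L:barrier}(a), $|e|\le C\lambda^{\beta+1}r^{1/2}h$. By Step 2, $|q/U^\lambda|\le C\lambda r$. Together with \eqref{e:repl}, this gives
\[
|v/U-v^\lambda/U^\lambda|\le C\lambda^{\beta+1}\qquad\text{in }Q_c.
\]
Now use \eqref{e:incr} with $K^0(V)$ replaced by $V/U_0^0$. By Step 2, the increments of $v^\lambda/U^\lambda$ have expansions of every order in $(x',t,\rr^0)\circ\Theta^0$, with bounds $C\lambda^{\beta+1}$. The summation in Step 4 of Proposition \ref{P:main} gives
\[
(u/U)\circ\Theta=P(x',t,\rr^0)\circ\Theta^0+O(|X|^{\beta+1}).
\]
By \eqref{e:dist}, this is \eqref{e:BSZ2}.
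\end{proof}

We now prove the tools, in their logical order.

\begin{proof}[Proof of Lemma \ref{L:barrier}]
For a concave $h\ge0$ and $r\le1$,
\[
L(r^\kappa h)\le r^{\kappa-2}\big(h''/\Lambda+Cm(|h'|+\kappa h)\big).
\]
Since $m$ is integrable, we can solve $h''=-Am(1+|h'|)$, $h(0)=0$, with $A$ large. We require $h(\omega_0)=0$ in the Dirichlet case and $h'(\omega_0)=1$ in the oblique case. For small $\kappa$,
\begin{equation}\label{e:psi}
L\psi\le-cmr^{\kappa-2},\qquad \ell\cdot\nabla\psi\le-cr^{\kappa-1}\ \text{ on }F_1 .
\end{equation}

(a) Given $X\in Q_{3/4}$, choose $X_1=(x_1,t_1)\in\overline{Q_{3/4}}$ on a Dirichlet face, at the same time as $X$ and within distance $Crh(\theta)$ of it. By \eqref{e:psi} and the maximum principle,
\[
|v|\le C(\sup|v|+[f]_1)\big(C'\psi+|x-x_1|^2+(t-t_1)^2\big)\qquad\text{in }Q_1.
\]
Evaluating at $X$ proves (a). No continuity of the coefficients was used.

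(c) A cylinder of radius $cr$ about a point of $W$ meets at most one face. After rescaling it, we use the boundary $H^{1+\alpha}$ estimates for the Dirichlet and oblique problems, which allow drifts and right-hand sides of size $d^{\alpha-1}$ \cite[Chapters IV and V]{Li}. With (a), they bound $\nabla v$ and its H\"older seminorm. The interior Schauder estimate, applied to $v$ minus its linear Taylor polynomial, then bounds $D^2v$.

(b) Apply Perron's method between the barriers $\pm C[f]_1\psi$ to smooth approximations of the coefficients and data. Then pass to the limit using the local $H^{1+\alpha}$ and $W^{2,1}_p$ estimates. No condition on the outer boundary is required.

(d) By (b), solve $\cL e_1=f-f'$. Then (c) applies to $v-e_1$, so in $Q_{1/2}$
\[
|(\cL'-\cL)(v-e_1)|_*\le C\delta(M+[f-f']_1)r^\kappa .
\]
We may assume $\delta\le C$. Solve $\cL'e_2=(\cL'-\cL)(v-e_1)$ in $Q_{1/2}$ by (b), and put $v'=v-e_1-e_2$.
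\end{proof}

\begin{proof}[Proof of Theorem \ref{T:tang}(a)]
We iterate difference quotients as in \cite[Section 5.3]{CC}, shrinking the cylinder slightly at each step. It suffices to treat finite $\beta$. Write $V=\mathcal O(M)$ if $|Z^lV|\le C_lMr^\kappa$ for all $l$. By Lemma \ref{L:barrier}(a) and scaled Schauder estimates,
\begin{equation}\label{e:basic}
\cL V=F,\quad |V|\le M,\quad \hat F=\mathcal O(M)\qquad\Longrightarrow\qquad V=\mathcal O(M).
\end{equation}
Fix one tangential variable, with derivative $T$ and difference $\delta_\tau$ of step $\tau$. Let $k+\mu$, $0<\mu<1$, equal $\beta/2$ if this variable is $t$, and $\beta$ otherwise.

Suppose that $T^iv=\mathcal O(1)$ for $i\le j$, where $j\le k$. The function $V=T^jv$ solves a problem whose data involve $T^iv$ for $i<j$, and at most $j$ derivatives $T$ of $f$ and the coefficients. So $\cL\delta_\tau V=F$ with $\hat F=\mathcal O(|\tau|^\nu)$, where $\nu=1$ if $j<k$ and $\nu=\mu$ if $j=k$.

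If $|\delta_\tau V|\le C|\tau|^s$ with $0\le s\le\nu$, then \eqref{e:basic} gives $\delta_\tau V=\mathcal O(|\tau|^s)$. Hence
\[
|\delta_\tau^2V|\le C|\tau|^sr^\kappa\min\{1,|\tau|/r^2\}\le C|\tau|^{s+\kappa/2}.
\]
This implies $|\delta_\tau V|\le C|\tau|^{\min\{1,s+\kappa/2\}}$, unless $s+\kappa/2=1$, a value we can avoid. After finitely many steps, $\delta_\tau V=\mathcal O(|\tau|^\nu)$. If $j<k$ this gives $T^{j+1}v=\mathcal O(1)$.

By induction, $r^{-\kappa}Z^lv$ is uniformly $C^\beta$ in each $y_i$ and $C^{\beta/2}$ in $t$. For $\beta\notin\N$ this is equivalent to a bound in $H^\beta$, see \cite{BIN}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:straight}]
After a linear change of $x$, the operator is the heat operator and the opening is $\omega=\omega(0)$. By Theorem \ref{T:tang}(a), all tangential derivatives $V$ of $v$ are $O(r^\kappa)$. They solve the same problem as $v$.

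Suppose that they are all $O(r^s)$. Then $\Delta_zV=V_t-\Delta_yV=O(r^s)$. The function $J$ of Lemma \ref{L:plane} is $-\ell_y\cdot\nabla_yV/|\ell_z|$ in the oblique case and $0$ in the Dirichlet case. By scaled gradient estimates, $|J|+r|J'|=O(r^s)$. So Lemma \ref{L:plane} applies on each cross-section with any exponent up to $s+1$ for which $p\notin\mathbb Z$, and up to $s+2$ if $J=0$. The excluded exponents are at least $\frac12$ apart. After a bounded number of steps, all $V$ are therefore $O(r^\gamma)$.

We apply the lemma once more, choosing $p$ as follows:
\begin{itemize}
\item if $\omega<\pi$, take $p=\omega/\pi$;
\item if $\omega>\pi$, take $p=\frac12(1+\omega/\pi)$;
\item if $\omega=\pi$, take $p=\sigma$ in the exceptional case, and $p=\frac32$ otherwise, when $J=0$.
\end{itemize}
In each case $v=c_0(Y)\im z^\gamma+O(r^{\gamma+\sigma})$. The same expansion for the tangential derivatives shows that $c_0$ is Lipschitz, and the first assertion follows. For the Dirichlet slit we take $p=\frac52$. This gives $v=c_0(Y)\im z^{1/2}+c_1(Y)\im z+O(r^{3/2})$ with $c_0,c_1$ Lipschitz.
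\end{proof}

\begin{proof}[Proof of Theorem \ref{T:first}]
Set
\[
\lambda_j=2^{-j},\qquad M_j=\lambda_j^{-\gamma}\sup_{Q_{\lambda_j}}|v|,\qquad \eps_j=\lambda_j^\alpha M_j+\lambda_j^s,\qquad \eps_{-1}=1.
\]
Note that $\eps_j\le C\eps_{j-1}$. Lemma \ref{L:barrier}(d) gives solutions of $\cL_0v_j=0$ in $Q_{\lambda_{j+1}}$ with $|v-v_j|\le C\lambda_j^\gamma\eps_j$. Put $v_{-1}=0$. Let $\sigma$ be allowed, and apply Theorem \ref{T:straight} to $v_j-v_{j-1}$. We get numbers $K_j$ with $|K_j|\le C\eps_{j-1}$ and
\[
|v_j-v_{j-1}-K_j\Phi_0|\le C\eps_{j-1}\lambda_j^{-\sigma}|X|^{\gamma+\sigma}\qquad\text{in }Q_{\lambda_{j+1}}.
\]
Summing over $j<l$ gives $M_l\le C\sum_{j<l}\eps_j$. By the discrete Gronwall inequality, $M_l\le C$. Thus $K=\sum K_j$ converges, and
\begin{equation}\label{e:tele}
\lambda_l^{-\gamma}\sup_{Q_{\lambda_l}}|v-K\Phi_0|\le C\sum_{j<l}2^{(j-l)\sigma}\eps_j+C\sum_{j\ge l}\eps_j .
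\end{equation}
With $\sigma=\frac12$ this proves (a).

Suppose that $K=0$ and $M_j\le C\lambda_j^\mu$ for all $j$. Then \eqref{e:tele} gives $M_l\le C\lambda_l^{\min\{\nu,\sigma\}}$ for every $0<\nu\le\min\{\mu+\alpha,s\}$ with $\nu\ne\sigma$. Since $s>\sigma$, finitely many repetitions prove (b).

In (c) we have $\gamma=\frac12$, and $M_j\le C\lambda_j^{1/2}$ by (b). So $\eps_j\le C\lambda_j^{\nu}$ for some $\nu>\frac12$. The second part of Theorem \ref{T:straight} gives further coefficients with $|K_j'|\le C\lambda_j^{-1/2}\eps_{j-1}$. Hence $K'=\sum K_j'$ converges, and
\[
\lambda_l^{-1/2}\sup_{Q_{\lambda_l}}|v-K'z_2|\le C\sum_{j<l}2^{j-l}\eps_j+C\sum_{j\ge l}2^{(j-l)/2}\eps_j .
\]
Whenever $\eps_j\le C\lambda_j^\nu$ with $\frac12<\nu\ne1$, the right-hand side is at most $C\lambda_l^{\min\{\nu,1\}}$. This proves the expansion. If $K'=0$, we iterate as in (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:tang}(b)]
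The coefficients $a,\ell$ are smooth along $E$, so $\Phi_Y$ is smooth in $Y$. Let $k_\rho(Y)=v(Y,z)/\Phi_Y(z)$ at $z=\rho e^{i\omega_0/2}$. By Theorem \ref{T:first}(a), $|k_\rho(Y)-K_Y(v)|\le C\rho^{s'}$. By part (a), $\|k_\rho\|_{C^N}\le C_N\rho^{-A}$ for every $N$, where $A=1+\sup\gamma$ does not depend on $N$. Interpolation gives
\[
\|k_\rho-k_{\rho/2}\|_{C^j}\le C\rho^{\,s'(1-j/N)-Aj/N}.
\]
For fixed $j$ and large $N$, this is summable over dyadic $\rho$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:hopf}]
Move $Y$ to the origin and dilate $Q_\lambda$ to $Q_1$. Let $q=(|x|^2+t^2)^N$ with $2N>\gamma+2$. Then $[\cL(\Phi_0-\eps q)]_\rho\le C(\lambda^\alpha+\eps)\rho^{\gamma+\alpha}$. Solve $\cL e=\cL(\Phi_0-\eps q)$ by Lemma \ref{L:barrier}(b). By Theorem \ref{T:first}(a), we can fix universal $\lambda,\eps>0$ for which $|K_0(e)|\le\frac12$.

The function $S=\Phi_0-\eps q-e$ satisfies $\cL S=0$ and $S\le C\psi-\eps q$. It is nonpositive on the Dirichlet faces, and also on the part of the outer parabolic boundary where $\psi\le\eps/C$. On the rest of that boundary $U\ge c$. This follows from the interior Harnack inequality and the weak Harnack inequality at an oblique boundary \cite{Li2}, applied in the original variables. The maximum principle gives $U\ge c'S$, and hence $K_0(U)\ge c'/2$.
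\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sharp}]
It suffices to take $n=3$, with $x=(y,z_1,z_2)$. Let $\gamma=\pi/\omega_0$ and $y_j=4^{-j}$, $j\ge1$. Choose $\lambda_j>0$ so that $\eps=\sum(\lambda_j/y_j)^{2\gamma+\beta}$ is small. Let $\eta\ge0$ be smooth, with $\eta(e_2)=1$ and support in a small ball about $e_2=(0,1,0)$. This ball should miss $E$, and also $F_1$ if $\omega_0<2\pi$. Set
\[
\Theta(x)=x+\sum_j\lambda_j^{1+\beta}\,\eta\Big(\frac{x-y_je_1}{\lambda_j}\Big)e_3 .
\]
This raises disjoint bumps on $F_0$, and the $H^{1+\beta}$ norm of $\Theta$ is bounded independently of the $\lambda_j$. Let $\Omega$ be the spatial section of $\Theta(Q_1)$. Let $U$ be harmonic in $\Omega$, zero on the faces and equal to $\im z^\gamma$ on the outer boundary. Then $c\le K_y(U)\le C$ for $|y|\le\frac34$.

On the $j$th bump, the harmonic function $\Xi=\im z^{2\gamma}$ is comparable to $\lambda_j^{2\gamma+\beta}\eta$. If $\omega_0=2\pi$ this holds on both sides, since then $\Xi=z_2$. Let $p_j\ge0$ be harmonic in $\Omega$, equal to $\Xi$ on the $j$th bump and zero on the rest of $\D\Omega$. Then $u=\Xi-\sum p_j$ vanishes on the faces. For $y>0$ the trace of $u/U$ is
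\[
w=-\sum_jq_j,\qquad q_j(y)=K_y(p_j)/K_y(U).
\]

We have $p_j\le C\lambda_j^{2\gamma+\beta}$, and $p_j$ vanishes on the faces within distance $c(\lambda_j+|y-y_j|)$ of the edge point $y$. Also $p_j\ge c\lambda_j^{2\gamma+\beta}$ at distance $c\lambda_j$ above the top of the bump, by boundary regularity. Theorem \ref{T:first}(a), the Harnack inequality and Lemma \ref{L:hopf} give
\[
0\le q_j(y)\le C\lambda_j^{2\gamma+\beta}(\lambda_j+|y-y_j|)^{-\gamma},\qquad q_j(y_j)\ge c\lambda_j^{\beta+\gamma}.
\]
For $i\ne j$, apply Theorem \ref{T:wedge} to $p_i/U$ about $y_j$ at the scale $\rho=\frac14\max\{y_i,y_j\}$, where $U$ has size $\rho^\gamma$. It shows that the $H^{\beta+\gamma}$ seminorm of $q_i$ on $\{|y-y_j|<y_j/8\}$ is at most $C(\lambda_i/y_i)^{2\gamma+\beta}$.

Fix an integer $N>\beta+1$. The $N$th forward difference of $w$ with step $M\lambda_j$ satisfies
\[
|\delta^N_{M\lambda_j}w(y_j)|\ge\big(c-CM^{-\gamma}-C\eps M^{\beta+\gamma}\big)\lambda_j^{\beta+\gamma},
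\]
as long as $NM\lambda_j<y_j/8$. Choose first $M$ large and then $\eps$ small. The right-hand side is then at least $\frac c2\lambda_j^{\beta+\gamma}$ for every $j$. Hence $w\notin H^s$ for $s>\beta+\gamma$.
\end{proof}

\section{Higher regularity of the free boundary in the oblique Signorini problem}\label{S:FB}

We consider the problem
\begin{equation}\label{e:Sig}
\begin{cases}
v_t=A^{ij}(X,v,\nabla v)\,v_{ij}+A^0(X,v,\nabla v)&\text{in }\Psi_1\cap\{x_n>0\},\\
\min\{v-\varphi,\ -G(X,v,\nabla v)\}=0&\text{on }\Psi_1\cap\{x_n=0\}.
\end{cases}
\end{equation}
The functions $A^{ij},A^0,G,\varphi$ are $C^\infty$, the matrix $(A^{ij})$ is positive definite, and $\D G/\D p_n>0$. Problems on smooth moving boundaries reduce to this form.

The case treated in \cite{BSZ} is the heat equation with $G=p_n$ and $\varphi=0$. For linear elliptic problems with a conormal condition, see \cite{KRS}. With an oblique condition, the homogeneity of the solution changes from one free boundary point to another, as was discovered in the stationary case in \cite{FR}.

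\begin{theorem}\label{T:FB}
Let $v$ solve \eqref{e:Sig} and be $H^{1+\alpha}$ up to $\{x_n=0\}$, for some $\alpha\in(0,1)$. Assume that the contact set is $\{x_n=0,\ x_{n-1}\le g(x'',t)\}$, where $g\in H^{1+\alpha}$ and $g(0)=0$. Assume also that, for some $\eps>0$,
\begin{equation}\label{e:nondeg}
\limsup_{\lambda\to0}\ \lambda^{\eps-2}\sup_{\Psi_\lambda\cap\{x_n=0\}}(v-\varphi)=\infty .
\end{equation}
Then $g$ is $C^\infty$ in $(x'',t)$ in a backward neighborhood of the origin.
\end{theorem}

The initial regularity of $v$ and $g$ is a hypothesis, which we do not verify for general $A$ and $G$. It is known at regular points for the heat equation \cite{DGPT}, \cite{PZ} and for the problem of \cite{FR}. No assumption on $v_t$ is made.

\begin{proof}
Subtracting $\varphi$, we may assume that $\varphi=0$. Let $g_\rho$ be the mollification of $g$ at parabolic scale $\rho$, with a kernel as in Section \ref{S:notation}. Take $\omega_0=\pi$ and, for a small $c>0$,
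\[
\Theta(X)=(y,\ g_{cr}(Y)-z_1,\ z_2,\ t).
\]
We regard $v$ and its derivatives in the original variables as functions on $W$. Subtract from $v$ its linear Taylor polynomial at a nearby free boundary point, and apply the standard estimates for the Dirichlet and nonlinear oblique problems \cite{Li} at scale $r$. This gives
\begin{equation}\label{e:scaled}
|Z^l\nabla v|\le C_lr^\alpha\qquad(l\ge1).
\end{equation}
Below, each estimate holds in a slightly smaller cylinder than the previous one.

\emph{Step 1: $v_t=O(r^\kappa)$.} In the original variables, let $V=\delta_\tau v=v(x,t)-v(x,t-\tau)$ and $M=\tau+\sup|V|$. By \eqref{e:scaled}, $V$ solves a linear parabolic equation with drift $O(x_n^{\alpha-1})$ and right-hand side $O(Mx_n^{\alpha-1})$.

At a boundary point where $V>0$, we have $G=0$ at time $t$ and $G\le0$ at time $t-\tau$. So $\ell\cdot\nabla V\ge-CM$ there, for a uniformly oblique $\ell$. The same holds for $-V$. Finally, $V=0$ on $\{x_n=0,\ x_{n-1}\le g-C\sqrt\tau\}$. The proof of Lemma \ref{L:barrier}(a), with $\Theta$ shifted to this slit, therefore gives
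\begin{equation}\label{e:vt}
|V|\le CM(r+\sqrt\tau)^\kappa .
\end{equation}
Where $r\ge\tau^{1/4}$, the function $V$ solves a linear Dirichlet or oblique problem at scale $r$. Hence $|V_t|\le CMr^{-2}$ and $|\delta_\tau V|\le CM\tau^{1/2}$ there. Combining this with \eqref{e:vt}, we obtain
\[
|\delta^2_\tau v|\le C\tau^{\kappa/4}\big(\tau+\sup|\delta_\tau v|\big).
\]
As in the proof of Theorem \ref{T:tang}(a), finitely many iterations give $|\delta_\tau v|\le C\tau$. Then \eqref{e:vt} gives $v_t=O(r^\kappa)$.

Differentiating \eqref{e:Sig}, we see that each $u\in\{v_1,\dots,v_{n-1},v_t\}$ is a solution of $\cL u=f^u$. Here $\cL$ is the pull-back of
\[
\big(A^{ij}\D_{ij}+(A^{ij}_pv_{ij}+A^0_p)\cdot\nabla-\D_t,\ \ G_p\cdot\nabla\big),
\]
which is admissible by \eqref{e:scaled}. The terms of order zero are included in $f^u$. Thus $f^u_1$ is affine in $D^2v$, and both its coefficients and $f^u_2$ are smooth functions of $(X,v,\nabla v,v_t)$.

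\emph{Step 2: if $g\in H^{1+\beta}$, $\beta\notin\N$, then $\cL\in\cS^\beta$ and $\hat f^u\in r\cS^\beta$.} The convolution of $g$ with a kernel of mean zero at scale $r$ has $H^\beta$ norm $O(r)$. Hence $\Theta$, $\nabla\Theta$ and $r\D_t\Theta$ belong to $\cS^\beta$.

Suppose that $v,\nabla v,v_t\in\cS^\mu$ for some $\mu\le\beta$, $\mu\notin\N$. For small $\mu$ this follows from \eqref{e:scaled}, Step 1 and scaled Schauder estimates. Then $rD^2v\in\cS^\mu$, so $\cL\in\cS^\mu$ and $\hat f^u\in r\cS^\mu$. By Theorem \ref{T:tang}(a), each $u$ lies in $r^\kappa\cS^\mu$.

A function in $r^\kappa\cS^\mu$ has tangential $H^\mu$ norm $O(r^\kappa)$ and tangential $H^{\mu+2}$ norm $O(r^{\kappa-2})$. By interpolation it lies in $\cS^{\mu'}$ for every noninteger $\mu'\le\mu+\kappa$. So $u\in\cS^{\mu'}$. Also $v\in\cS^{\mu'}$, because $\D_\theta v\in r\cS^\mu$ and $v=0$ on $F_0$.

It remains to treat $v_n$. We have $rv_{ij}\in r^\kappa\cS^\mu$ for $i<n$, and by the equation also for $i=j=n$. Thus $\D_\theta v_n\in r^\kappa\cS^\mu\subset\cS^{\mu'}$. On $F_1$, the equation $G=0$ expresses $v_n$ as a smooth function of $X,v,v_1,\dots,v_{n-1}$. Integrating in $\theta$ gives $v_n\in\cS^{\min\{\mu',\beta\}}$. After finitely many steps we reach $\mu=\beta$.

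\emph{Step 3: the derivatives of $g$ are traces.} Since $\omega_0=\pi$ and $B$ is oblique, there is $\sigma_0>0$ with $\gamma(Y)+2\sigma_0\le1$ for all $Y$. As $\hat f^u=O(r)$, Theorem \ref{T:first} applies at $Y$ with $s=1-\gamma(Y)$.

Let $U=v_{n-1}$. If $K_0(U)=0$, part (b) of that theorem gives $U=O(|X|^{1-\eps})$ for every $\eps>0$. Integrating from the contact set, we contradict \eqref{e:nondeg}. Now $K_Y(u)$ is the uniform limit of $u/\Phi_Y$ along $F_1$, so it is continuous in $Y$. Since $v\ge0$ on $F_1$, it follows that $K_Y(U)\ge c$ and $U>0$ on $F_1$ in a fixed neighborhood of the origin.

In that neighborhood, the level sets $\{x_n=0,\ v=\delta\}$ are graphs in the $x_{n-1}$ direction, with slopes $-v_i/U$ and $-v_t/U$. They converge uniformly to the graph of $g$ as $\delta\to0$. Hence
\begin{equation}\label{e:slope}
g_{x_i}=-\frac{K_Y(v_i)}{K_Y(U)}\quad(i\le n-2),\qquad g_t=-\frac{K_Y(v_t)}{K_Y(U)} .
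\end{equation}

\emph{Step 4: the gain.} Let $g\in H^{1+\beta}$, $\beta\notin\N$, and choose $\sigma\in[\sigma_0/2,\sigma_0]$ with $\beta+\sigma\notin\N$. Fix $Y_0$ in the neighborhood of Step 3. Define $\cL^0$ and the data $f^0,F^0$ by taking, for each fixed $z$, the Taylor polynomials in $Y$ at $Y_0$ of degree $\lfloor\beta\rfloor$. By Step 2, $\cL^0\in\cS^\infty$ and $|\cL-\cL^0|\le C|Y-Y_0|^\beta$. Condition (ii) of Proposition \ref{P:main} holds because $\gamma+\sigma\le1$.

We check that $\cL^0$ is admissible. The functions $Za$, $Z\ell$, $rb$ and their $Z$ derivatives are $O(r^\alpha)$ and are bounded in the tangential $H^\beta$ norm. By interpolation, their Taylor coefficients are $O(r^{\alpha'})$, with $\alpha'=\alpha(1-\lfloor\beta\rfloor/\beta)$. So $\cL^0$ is admissible near $Y_0$ with exponent $\alpha'$, and so is $\cL$.

Condition (iii) for $u-\frac{K_{Y_0}(u)}{K_{Y_0}(U)}U$ is Theorem \ref{T:first}(b). Proposition \ref{P:main} and \eqref{e:slope} now show that $\nabla g$ and $g_t$ are locally $H^{\beta+\sigma}$. Hence $g$ is locally $H^{1+\beta+\sigma}$ in the neighborhood of Step 3. Since $\sigma\ge\sigma_0/2$ at every stage, induction from $\beta=\alpha$ gives $g\in C^\infty$.
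\end{proof}

\begin{thebibliography}{DHMT}

\bibitem[AFV]{AFV} A. Audrito, G. Fioravanti and S. Vita, \emph{Higher order Schauder estimates for degenerate or singular parabolic equations}, arXiv:2403.08575.

\bibitem[BG]{BG} A. Banerjee and N. Garofalo, \emph{A parabolic analogue of the higher-order comparison theorem of De Silva and Savin}, J. Differential Equations 260 (2016).

\bibitem[BSZ]{BSZ} A. Banerjee, M. Smit Vega Garcia and A. K. Zeller, \emph{Higher regularity of the free boundary in the parabolic Signorini problem}, Calc. Var. Partial Differential Equations 56 (2017); arXiv:1601.02976.

\bibitem[BIN]{BIN} O. V. Besov, V. P. Il'in and S. M. Nikol'skii, \emph{Integral representations of functions and imbedding theorems}, Vols. I and II, Winston, 1978 and 1979.

\bibitem[CC]{CC} L. Caffarelli and X. Cabr\'e, \emph{Fully nonlinear elliptic equations}, Amer. Math. Soc., 1995.

\bibitem[CD]{CD} M. Costabel and M. Dauge, \emph{General edge asymptotics of solutions of second-order elliptic boundary value problems I, II}, Proc. Roy. Soc. Edinburgh Sect. A 123 (1993).

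\bibitem[DGPT]{DGPT} D. Danielli, N. Garofalo, A. Petrosyan and T. To, \emph{Optimal regularity and the free boundary in the parabolic Signorini problem}, Mem. Amer. Math. Soc. 249 (2017).

\bibitem[DS1]{DS1} D. De Silva and O. Savin, \emph{A note on higher regularity boundary Harnack inequality}, Discrete Contin. Dyn. Syst. 35 (2015).

\bibitem[DS2]{DS2} D. De Silva and O. Savin, \emph{Boundary Harnack estimates in slit domains and applications to thin free boundary problems}, Rev. Mat. Iberoam. 32 (2016).

\bibitem[DHMT]{DHMT} J. Domingo-Pasarin, P. Hidalgo-Palencia, A. Mart\'inez and C. Torres-Latorre, \emph{Boundary regularity of harmonic functions in $C^1$ slit domains}, arXiv:2609.15923.

\bibitem[FR]{FR} X. Fern\'andez-Real and X. Ros-Oton, \emph{The obstacle problem for the fractional Laplacian with critical drift}, Math. Ann. 371 (2018).

\bibitem[HT]{HT} X. Hu and L. Tang, \emph{Higher regularity of the free boundary in the obstacle problem for the fractional heat operator}, J. Funct. Anal. 286 (2024).

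\bibitem[JN]{JN} Y. Jhaveri and R. Neumayer, \emph{Higher regularity of the free boundary in the obstacle problem for the fractional Laplacian}, Adv. Math. 311 (2017).

\bibitem[KRS]{KRS} H. Koch, A. R\"uland and W. Shi, \emph{The variable coefficient thin obstacle problem: higher regularity}, Adv. Differential Equations 22 (2017).

\bibitem[Ko]{Ko} V. A. Kondrat'ev, \emph{Boundary value problems for elliptic equations in domains with conical or angular points}, Trudy Moskov. Mat. Obshch. 16 (1967).

\bibitem[Ku]{Ku} T. Kukuljan, \emph{Higher order parabolic boundary Harnack inequality in $C^1$ and $C^{k,\alpha}$ domains}, arXiv:2104.14955.

\bibitem[Li]{Li} G. M. Lieberman, \emph{Second order parabolic differential equations}, World Scientific, 1996.

\bibitem[Li2]{Li2} G. M. Lieberman, \emph{Pointwise estimate for oblique derivative problems in nonsmooth domains}, J. Differential Equations 173 (2001).

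\bibitem[PZ]{PZ} A. Petrosyan and A. Zeller, \emph{Boundedness and continuity of the time derivative in the parabolic Signorini problem}, arXiv:1512.09173.

\bibitem[W]{W} X.-J. Wang, \emph{Schauder estimates for elliptic and parabolic equations}, Chinese Ann. Math. Ser. B 27 (2006).

\bibitem[Z]{Z} C. Zhang, \emph{The $C^{1,\alpha}$ boundary Harnack principle in a slit domain and its application to the Signorini problem}, arXiv:2307.12466.

\end{thebibliography}
\end{document}
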